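\documentclass[10pt, oneside]{article}
\usepackage{amsthm,amsmath,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ch}[1]{\langle #1\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\begin{center}
\textbf{THE $p$-RANKS OF THE SPLIT CAYLEY HEXAGONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\small
\textsc{ABSTRACT:}
The rank of the point-line incidence matrix in the defining characteristic is known for Desarguesian planes and for symplectic quadrangles. We determine it for the split Cayley hexagon of order $p^t$, for every prime $p\geq5$ and every $t$. It is one more than the trace of the $t$-th power of an explicit $5\times5$ matrix. The proof writes functions on the hexagon as products of $p$-adic digits, where a digit is now a map of vector bundles, and uses the representation theory of $G_2$ to decide which digits occur in the code.\\

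\normalsize
\begin{center}
\textsc{1. Introduction}
\end{center}

Let $q=p^t$. The points of the split Cayley hexagon $H(q)$ are the points of a parabolic quadric in $PG(6,q)$, and its lines form one orbit of $G_2(q)$ on the lines of that quadric [19]. It has $(q^6-1)/(q-1)$ points and equally many lines, and its incidence graph is $(q+1)$-regular of girth 12. We write $M(q)$ for the incidence matrix and $C$ for the span, in characteristic $p$, of the characteristic functions of the lines.

For the plane $PG(2,q)$ the $p$-rank is $\binom{p+1}{2}^t+1$, see [18]. For the symplectic quadrangle it was found by Sastry and Sin [16] for even $q$, by de Caen and Moorhouse [6] for prime $q$, and by Chandler, Sin and Xiang [7] for odd $q$. Arslan [2] obtained the dimension of the $LU(3,q)$ codes for even $q$ by factoring polynomials into 2-adic digits, a method from [7], and following a kernel digit by digit. For $H(q)$ the eigenvalues of the incidence graph give the rational rank $1+q(q+1)^2(2q^2-q+2)/3$, and [3] gives the $p$-rank of the opposition relation on points. We know of no earlier formula for the point-line $p$-rank of a family of generalized hexagons in the defining characteristic, even for prime order. The subject is surveyed in [17].

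Put $d(m,n)=mn(m+n)(m+2n)(m+3n)(2m+3n)/120$ and
\[
\begin{array}{ll}
a_1=d(p-3,1),& b_1=d(1,p-1)-a_4,\\
a_2=d(p-2,1),& b_2=d(3,p-2)-a_3-a_5,\\
a_3=d(p-3,2),& b_3=d(2,p-1)-a_2-a_4,\\
a_4=d(p-1,1),& b_4=d(3,p-1)-a_1-a_3,\\
a_5=d(p,1),& b_5=d(1,p)-a_2.
\end{array}
\]
With $a=a_2+a_3+a_4$ and $b=b_1+\dots+b_5$, let
\[
R=\begin{pmatrix}
a_5& a_1+b_4& a_3& a_5+b_2& a_3\\
a_4& b_3+b_5& a_2+a_4& a_4+b_3& a_2\\
a& b& a+a_5& a+a_1+b_3+b_4& 0\\
a_2& b_3& a_4& a_2+b_5& 0\\
0& b_3& a_4& a_2+b_5& 0
\end{pmatrix}.
\]

\begin{thm}
Let $q=p^t$ with $p\geq5$. The $p$-rank of $M(q)$ is $1+\tr\,R^t$.
\end{thm}

Expanding $\tr\,R$ gives the second statement below.

\begin{cor}
For $p\geq 5$, the $p$-ary code with parity check matrix $M(q)$, or its transpose, has dimension $q+q^2+\dots+q^5-\tr\,R^t$. The $p$-rank of $M(p)$ is
\[
1+\frac{p(p+1)^2(2p^2-p+2)}{3}-\frac{(p-2)(p-1)p(p+1)(2p-1)}{120}.
\]
\end{cor}

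So the $p$-rank is below the rational rank already at prime order. The 5-ranks of $H(5)$ and $H(25)$ are $2794$ and $6123036$. Our proof does not cover $p=2$ or $p=3$.

We follow the plan of [2]: express functions by digits, list the possible digits, and compute a kernel. Polynomial digits do not suffice here, so we use maps between vector bundles. Indexing digits by cyclic sequences goes back to Hamada's formula and to [4, 7]. Frobenius direct images were studied on quadrics in [1, 13] and on a $G_2$-variety in [9]. Their connection with exceptional collections and finite groups of Lie type appears in [15].

Section 2 describes the bundles. In Section 3 we show that words in the digits span all functions, compute the incidence map on a single digit, and count the words that survive. From now on $p\geq5$.

\begin{center}
\textsc{2. The Pencils Of Lines}
\end{center}

Let $k=\overline{\mathbb{F}}_p$, let $G$ be the split group $G_2$, and let $V$ be its 7-dimensional module. Let $X$, $Y$ and $Z=G/B$ be the varieties of points, lines and flags of the hexagon. The projections $f:Z\to X$ and $g:Z\to Y$ are $\mathbb{P}^1$-bundles. The lines through $x\in X$ form the \emph{pencil} $\Pi_x\cong\mathbb{P}^1$ in $Y$. We write $F$ for the $k$-linear Frobenius morphism of degree $p$ on coordinates, and $G_1$ for its kernel on $G$.

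Let $\alpha_1$ be the short and $\alpha_2$ the long simple root. A pair $(m,n)$ denotes the weight $\lambda$ with $\lambda+\rho=m\omega_1+n\omega_2$. The simple reflections send it to $(-m,m+n)$ and $(m+3n,-n)$. Its Weyl character is $\ch{m,n}$, of degree $d(m,n)$, and its line bundle is $Z(m,n)$. We have irreducible homogeneous bundles
\[
X(m,n)=f_*Z(m,n)\quad(1\leq n\leq p),\qquad Y(m,n)=g_*Z(m,n)\quad(1\leq m\leq p),
\]
of ranks $n$ and $m$. In these ranges $R^1f_*Z(m,-n)=X(m-3n,n)$ and $R^1g_*Z(-m,n)=Y(m,n-m)$. The Serre dual $E^D=E^\vee\otimes\omega$ commutes with $F_*$, and
\[
X(m,n)^D=X(-m-3n,n),\qquad Y(m,n)^D=Y(m,-m-n).
\]
Higher cohomology vanishes when $m,n\geq0$ (Kempf), and Bott's theorem holds for the conjugates of $(1,0)$, $(0,1)$, $(2,0)$ and $(1,1)$. See [8, II.4--5] for these facts.

Let $\cP\subset V\otimes\cO_X$ be the rank 3 bundle spanned at $x$ by the lines through $x$. Put $\cC=\cP/\cO(-1)=X(-1,2)$. The bundle $S=\cP^\perp$ is the spinor bundle, and $S^\vee=S(1)$, see [14]. The \emph{states} on $X$ are
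\[
x_j=\cO(-j)=X(1-j,1)\quad(1\leq j\leq4),\qquad x_S=(V/\cP)(-3)=S(-2).
\]
As a homogeneous bundle $x_S$ is uniserial, with factors $x_3$, $\cC(-2)$, $x_2$ from the bottom. Hence, up to scalars, the only nonzero equivariant maps between different states on $X$ are
\[
\iota:x_3\to x_S\qquad\text{and}\qquad\varepsilon:x_S\to x_2 .
\]

Let $U=Y(2,0)$ be the tautological rank 2 bundle on $Y$. The \emph{states} on $Y$ are
\[
y_0=\cO(-1),\quad y_1=U^\perp(-1),\quad y_2=U(-1),\quad y_S=(V/U)(-2),\quad y_3=\cO(-2).
\]
Here $y_2=Y(2,-1)$ and $y_3=Y(1,-1)$. With $W=\Sym^2U=Y(3,-1)$ and $W'=W(-1)=Y(3,-2)$ there are exact sequences
\[
0\to y_2\to y_1\to W\to0,\qquad 0\to W'\to y_S\to y_2\to0 .
\]
On both varieties $D$ permutes the states. We order the indices by $4<3<S<2<1<0$.

\begin{lem}
On $X$ and on $Y$, the five states followed by $\cO$ form a full exceptional collection. All higher Ext groups between states vanish, and so does equivariant $\Ext^1$. The duals of the states are globally generated and have no higher cohomology.
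\end{lem}

\begin{proof}
On $X$, any five consecutive line bundles, with a twist of $S$ inserted according to its slope, form a full strong exceptional collection. This is Kapranov's theorem [10]; see [13] for odd characteristic.

On $Y$, Bott's theorem shows that Kuznetsov's sequence [12]
\[
U(-2),\ \cO(-2),\ U(-1),\ \cO(-1),\ U,\ \cO
\]
is exceptional. Mutating $U(-2)$ to the right and $U$ to the left gives ours.

For fullness, note that $Rg_*$ is essentially surjective. The derived category of $Z$ is generated by the pullbacks of $\cO(-4),\dots,\cO,\cC(-2)$ from $X$, together with the pullbacks of $\cO(-3),\dots,\cO(1),\cC(-2)$ twisted by $\cO(-\omega_2)$. Up to shifts, their nonzero direct images are $\cO$, $y_0$, $y_2$, $y_3$, $W$, $W'$, $U$ and $U(-2)$. All of these lie in the category generated by our collection.

On either variety, the bundle of homomorphisms from a state to a later state is filtered by irreducible bundles with $m,n\geq0$. So it has no higher cohomology, and its space of sections has a good filtration, on which $H^1(G,-)$ vanishes. This proves the second assertion. Kempf's theorem also applies to the duals of the states. They are globally generated because $V/U$, $U^\vee$, $S^\vee$ and $U^\perp(1)=\Lambda^4(V/U)$ are.
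\end{proof}

Put $\Phi=R^1f_*g^*$, so that the fibre of $\Phi E$ at $x$ is $H^1(\Pi_x,E)$. Let $\Pi$ be the pencil of the base point. The subgroup $SL_2$ belonging to $\alpha_2$ acts on it, and we call weights for this subgroup \emph{$\alpha_2$-weights}.

\begin{lem}
(a) Every state on $Y$ restricts to a pencil as a sum of copies of $\cO(-1)$ and $\cO(-2)$. We have $\Phi y_0=0$ and $\Phi y_j=x_j$ for $j=1,2,S,3$, and $\Phi$ takes $y_S\to y_2$ to $\varepsilon$.

(b) The structure sheaf of the scheme $F^{-1}\Pi$ has an $SL_2$-invariant filtration with graded sheaf $\bigoplus_{i=0}^{p-1}\cO_\Pi(-i)\otimes\Theta$, where $\Theta$ is a module whose $\alpha_2$-weights are at most $p-1$.
\end{lem}

\begin{proof}
On a pencil $U=\cO\oplus\cO(-1)$ and $V/U=\cO(1)\oplus(V/\cP)\otimes\cO$. Part (a) follows from this, the formula for $R^1f_*$, and the sequence $0\to y_1\to V(-1)\to U\to0$.

The conormal bundle of $\Pi$ is the kernel of $\Omega_{X,x}\otimes\cO\to\Omega_{Z/Y}|_\Pi=\cO(1)$. It equals $\cO(-1)\oplus(k^3\otimes\cO)$, where $k^3$ has weights $1,0,-1$. The graded sheaf in (b) is the symmetric algebra of this bundle modulo $p$-th powers.
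\end{proof}

\begin{center}
\textsc{3. The Digit Approach}
\end{center}

3.1. \textbf{Frobenius images of the states:}\\

Let $A_1,\dots,A_5,B_1,\dots,B_5$ be the simple $G$-modules with highest weights
\[
\begin{array}{ccccc}
(p-3,1),&(p-2,1),&(p-3,2),&(p-1,1),&(p,1),\\
(1,p-1),&(3,p-2),&(2,p-1),&(3,p-1),&(1,p).
\end{array}
\]
We use the same letters for their characters. Jantzen's sum formula [8, II.8.19] gives zero for the first five weights. For the last five it gives
\[
A_4,\qquad A_3+A_5,\qquad A_2+A_4,\qquad A_1+A_3,\qquad A_2 .
\]
These sums are multiplicity free, so they are the radicals of the Weyl modules. Thus $\dim A_i=a_i$ and $\dim B_i=b_i$.

Let $v$ be the character of the Frobenius twist of $V$. Brauer's rule says that $v\ch{\lambda}=\sum_\nu\ch{\lambda+p\nu}$, summed over the weights of $V$. It yields
\begin{equation}
\begin{array}{ll}
\ch{2p-3,1}-vA_1=B_2+A_5,&\ch{2p-2,1}-vA_2=B_1+B_3+A_4,\\
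\ch{2p-3,2}-vA_3=B_2+B_4+A_3,&\ch{2p-1,1}-vA_4=B_3+B_5+A_2,\\
\ch{2p,1}-vA_5=B_4+A_1 .
\end{array}
\end{equation}

If $E$ is homogeneous, then $G_1$ acts $\cO$-linearly on $F_*E$. For $G_2$ and $p\geq5$, the projective cover $Q(L)$ of each simple $G_1$-module $L$ extends to a $G$-module. This is [8, II.11.11] for $p\geq11$ and [5] for $p=5,7$. Hence
\[
F_LE=\Hom_{G_1}(Q(L),F_*E)
\]
is an exact functor with values in homogeneous bundles. If we forget the action of $G$, then
\[
F_*E=\bigoplus_L(F_LE)^{\oplus\dim L},
\]
and this splitting respects every $G_1$-linear map. We say that $L\otimes E'$ is a \emph{factor} of $F_*E$ if $E'$ is a composition factor of $F_LE$. We use the same language for invariant subquotients.

The Casimir element, suitably normalized, acts on a simple module or irreducible bundle of weight $(m,n)$ by $m^2+3mn+3n^2$. Call this its \emph{level}. The levels 1, 3 and 4 are distinct modulo $p$, and $F_L$ vanishes on an irreducible bundle whose level is not that of $L$.

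\begin{lem}
For each bundle $E$ below, $F_LE$ is, equivariantly, the direct sum of the states whose indices are listed. It is zero for all other $L$. The first table has level 1 and the second has level 3.
\[
\begin{array}{c|cccc}
 &y_3&y_2&x_2&x_3\\\hline
A_2&1,3&0,1,S,3&2,S,4&1,S,3\\
A_4&0,S&0,1,S,3&1,S,3&2,S,4\\
B_1&0&2&3&2\\
B_3&2&0,2,3&2,3&2,3\\
B_5&3&2&2&3
\end{array}
\]
\[
\begin{array}{c|ccccc}
 &W'&W&x_1&\cC(-2)&x_4\\\hline
A_1&1,3&0,S&2,4&S&1,3\\
A_3&0,1,S,3&0,1,S,3&S&1,2,S,3,4&S\\
A_5&0,S&1,3&1,3&S&2,4\\
B_2&0,2&2,3&3&2,3&2\\
B_4&2,3&0,2&2&2,3&3
\end{array}
\]
\end{lem}

\begin{proof}
We first verify the tables in the Grothendieck group. By Lemma 3, $[F_*E]$ is a combination of $\cO$ and the states, with virtual characters $\mu_j$ as coefficients. The coefficient of $\cO$ is $\chi(E)=0$.

For $E=X(m,n)$, take Euler characteristics after tensoring with $\cO(1)$, $\cO(2)$ and $\cC(2)$. The projection formula gives
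\[
\mu_1=\ch{m+p,n},\qquad \mu_2=\ch{m+2p,n}-v\mu_1,
\]
\[
\mu_S=-\ch{m,n+p}-\ch{m+3p,n-p}-\mu_2 .
\]
For $E=Y(m,n)$ use $\cO(1)$, $U^\vee$ and $\Sym^2U^\vee$ instead. This gives
\[
\mu_0=\ch{m,n+p},\qquad\mu_1=-\ch{m+p,n}-\ch{m-p,n+p},
\]
\[
\mu_2=-\ch{m+2p,n}-\ch{m,n+p}-\ch{m-2p,n+2p}-v\mu_1 .
\]
The other coefficients follow by applying $D$. Reflecting the weights into the dominant chamber and using (1) produces the tables. For example, $E=y_3$ has $\mu_0=B_1+A_4$, $\mu_1=A_2$ and
\[
\mu_2=\ch{2p-2,1}-\ch{1,p-1}-vA_2=B_3 .
\]

Next we show that these bundles are direct sums of states. On $X$, a bundle none of whose twists has intermediate cohomology is a sum of twists of $\cO$ and $S$, by [11]. This applies to $F_*$ of each state. It also applies to $F_*\cC(-2)$, which is the level 3 summand of $F_*x_S$. The filtration of such a sum by slope is invariant, and each layer is a $G$-module tensored with one twist of $\cO$ or $S$. The composition factors just found allow only states.

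On $Y$ we start with $y_3$, for which only $A_2$ and $A_4$ need an argument. The factors of $F_{A_2}y_3$ are $y_3$, $y_2$ and $W$. The only nonzero $\Ext^1$ between two different ones is $\Ext^1(W,y_2)=k$. So $F_{A_2}y_3$ is $y_3\oplus y_1$, unless it has $W$ as a summand. Likewise $F_{A_4}y_3$ is $y_0\oplus y_S$, unless it has $W'$ as a summand.

By Lemma 4(b), $(F_*y_3)|_\Pi$ is filtered by bundles $F_*\cO_\Pi(-i)$ with $2\leq i\leq p+1$. Hence all its summands have degree $-1$ or $-2$. But $W|_\Pi$ has a summand $\cO$, and $W'|_\Pi$ has a summand $\cO(-3)$. So $F_*y_3$ is a sum of states.

The factors $U(-2)$, $W'$, $y_2$ of $V\otimes y_3$ have levels $4,3,1$. Therefore $F_*W'$ and $F_*y_2$ are summands of $V\otimes F_*y_3$, and are sums of states. Duality handles $W$.

Finally, in each $F_LE$ the filtration by the order of the states is invariant. It splits equivariantly by Lemma 3.
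\end{proof}

It follows, using Lemma 3 and duality, that $F_*$ of every state is a sum of states. We also have $F_*y_S=F_*W'\oplus F_*y_2$, and $F_*\iota$ is split injective.\\

3.2. \textbf{Functions as words:}\\

Write $e_j$ for the states on one of the two varieties. A \emph{digit} is a map $\varphi:e_j\to F_*e_i$, or equivalently a map $F^*e_j\to e_i$. Its \emph{class} is the vector of its components in the summands $e_j$ of $F_*e_i$.

Let $s_0,\dots,s_{t-1},s_t=s_0$ be a sequence of indices, and take digits $\varphi_i:e_{s_{i+1}}\to F_*e_{s_i}$. Their \emph{word} is the function on $\mathbb{F}_q$-points
\[
[\varphi_0,\dots,\varphi_{t-1}](z)=\tr\big(\varphi_0(z)\,\varphi_1(Fz)\cdots\varphi_{t-1}(F^{t-1}z)\big).
\]
For line bundles this is a product of Frobenius twists of polynomials, as in [2]. A word is unchanged if two cyclically consecutive digits $\varphi\circ h,\ \psi$ are replaced by $\varphi,\ F_*h\circ\psi$. We call this \emph{sliding} $h$.

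Fix a decomposition of each $F_*e_i$ into states, and call the inclusions of the summands \emph{basic} digits.

\begin{lem}
The constant 1 and the words in basic digits span all $k$-valued functions on the $\mathbb{F}_q$-points. On $X$, a family of words is independent modulo constants if, for each index sequence, the tensor products of the classes of the digits are independent.
\end{lem}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of a rational point $z$. It has no cohomology, and $\Ext^{i}(e_j,\mathcal I)=0$ for $i>0$. By Lemma 3 it has a finite resolution $E_\bullet$ by sums of states. Then $F^t_*E_\bullet$ is a resolution of the same kind, so the Frobenius map $\mathcal I\to F^t_*\mathcal I$ lifts to $E_\bullet$.

Consider the alternating trace of this lift on the fibre of $E_\bullet\to\cO$ at a rational point. Away from $z$ the fibre is exact, and the trace is 0. At $z$ the complex is locally homotopic to a Koszul complex, so the lift acts as 1 on $\mathrm{Tor}_0$ and as 0 on the higher Tor groups. Hence the characteristic function of $z$ is a combination of 1 and traces of maps $e_j\to F^t_*e_j$. Each such trace is a sum of words.

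Any digit is the combination of basic digits given by its class, plus terms $\varphi\circ h$ in which $h$ goes to a later state. Sliding $h$ raises an index, so repeated expansion terminates. Thus a word equals the combination of basic words given by the tensor product of its classes, plus basic words with later index sequences. This proves the first assertion.

By Riemann--Roch, $F_*$ has eigenvalues $1,p,\dots,p^5$ on $K_0(X)$. The states span the kernel of $\chi$. So there are $q+\dots+q^5=|X(\mathbb{F}_q)|-1$ basic words on $X$, and together with 1 they form a basis. The second assertion follows by triangularity.
\end{proof}

Base change $g^*F_*\to F_*g^*$ gives a natural, $G$-equivariant map
\[
\eta:\Phi F_*\to F_*\Phi .
\]
For a digit $\varphi$ on $Y$ put $\varphi^\flat=\eta\circ\Phi\varphi$.

\begin{lem}
The sum of $[\varphi_0,\dots,\varphi_{t-1}]$ over the rational lines through a point $x$ of $H(q)$ is $-[\varphi_0^\flat,\dots,\varphi_{t-1}^\flat](x)$. Hence $C\otimes k$ is spanned by 1 and the words $[\varphi_0^\flat,\dots,\varphi_{t-1}^\flat]$ with all $\varphi_i$ basic.
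\end{lem}

\begin{proof}
This is the Woods Hole trace formula on $\Pi_x$, which can be checked directly. By Lemma 4(a), the diagonal entries of the composite of the digits are binary forms of degree $q-1$ or $2q-2$. A form of degree $q-1$ sums to 0 over $\mathbb{P}^1(\mathbb{F}_q)$. A form of degree $2q-2$ sums to minus its middle coefficient, and that coefficient is the scalar by which it acts on $H^1(\cO(-2))$.

For the last statement use Lemma 6, and note that each point lies on $q+1$ lines.
\end{proof}

3.3. \textbf{The kernel:}\\

Let $1\leq m<p$. On the fibres of $g$, the bundle $F_*Z(m,n)$ is a sum of copies of $\cO$ and $\cO(-1)$. This gives an exact sequence
\begin{equation}
0\to g^*F_*Y(m,n)\to F_*Z(m,n)\to g^*F_*Y(p-m,m+n)\otimes\cO(-\omega_1)\to0 .
\end{equation}
The last term is identified by twisting with $\cO(-\omega_1)$ and applying $R^1g_*$. For $n=-1,-2$, applying $R^1f_*$ to the first map gives
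\[
\eta_{m,n}:\Phi F_*Y(m,n)\to F_*X(m+3n,-n).
\]
The maps $\eta_{1,-1}$ and $\eta_{2,-1}$ are $\eta$ for $y_3$ and $y_2$. The maps $\eta_{3,-1}$ and $\eta_{3,-2}$ are the level 3 parts of $\eta$ for $y_1$ and $y_S$. Put
\[
K(m,n)=\big(f_*g^*F_*Y(m,n)\big)(-1).
\]

\begin{lem}
The kernel of $\eta_{m,n}$ is $K(p-m,m+n)$, and its cokernel is $K(p-m,-n)^D$. The $\alpha_2$-weights in the fibre of $K(m,n)$ are at most $m+n+p-3$.
\end{lem}

\begin{proof}
The first statement is the long exact sequence of (2), combined with duality along $f$. Here $\omega_{Z/X}=\cO(3\omega_1-2\omega_2)$, $\omega_X=\cO(-5)$ and $\omega_Y=\cO(-3)$.

Up to a character, the fibre of $K(m,n)$ is the space of sections of $Y(m,n)$ on $F^{-1}\Pi$. The bundle $Y(m,n)|_\Pi$ is filtered by equivariant line bundles of degree at most $m+n-2$. Now apply Lemma 4(b).
\end{proof}

The largest $\alpha_2$-weight of the simple module with highest weight $(m,n)$ is $m+2n-3$. Thus these weights are
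\begin{equation}
\begin{array}{ccccc}
A_1&A_2&A_3&A_4&A_5\\
p-4&p-3&p-2&p-2&p-1\\[3pt]
B_1&B_2&B_3&B_4&B_5\\
2p-4&2p-4&2p-3&2p-2&2p-2
\end{array}
\end{equation}
In a factor $L\otimes X(m,n)$ one must add $p(n-1)$.

\begin{lem}
Let $j=3$ or $4$, and let $N$ be a nonzero invariant subbundle of $F_*x_j$. Then $A_{5-j}\otimes x_1$ is a factor of $N$. If every other factor has the form $A_i\otimes x_3$ with $i\leq3$, then there is no other factor.
\end{lem}

\begin{proof}
Grade the fibre by the coroot $\delta$ with $\delta(\alpha_1)=1$ and $\delta(\alpha_2)=0$. The fibre of $F_*x_j$ is a truncated polynomial ring, on which the root vectors of positive degree act as derivations. Their only invariants are the constants, and they are generated by the root vectors of degree 1. So the degrees occurring in $N$ form an interval of integers, ending at the degree $-2j$ of the constants.

The constants are the highest weight vectors of $A_{5-j}\otimes x_1$. All degrees in this factor are at least $-4p+6$. All degrees in $A_i\otimes x_3$, for $i\leq3$, are at most $-4p-5$. Such factors would leave a gap.
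\end{proof}

\begin{lem}
Let $m\leq3$, and let $L\neq A_1$ be one of the ten modules. If $y_3$ is an equivariant summand of $F_LY(m,-1)$, then $\eta_{m,-1}$ is nonzero on $\Phi y_3$.
\end{lem}

\begin{proof}
Put $\cG=F_LX(m,p-1)$. The analogue of (2) for $f$ shows that $F_LZ(m,-1)$ has the subbundle $f^*\cG\otimes\cO(-\omega_2)$, with quotient a pullback from $X$ twisted by $\cO(-2\omega_2)$. By (2), $g^*y_3=\cO(-2\omega_2)$ embeds in $F_LZ(m,-1)$.

Suppose this embedding induces zero on $R^1f_*$. Then it lands in the subbundle. Since $f_*\cO(\omega_2)=\cC(2)$ has dual $\cC(-1)$, we obtain an equivariant embedding $\cC(-1)\to\cG$. Let $\cG'$ be its cokernel.

The $\alpha_2$-weights in the fibre of $F_*X(m,p-1)$ are at most $(p-2)+2(p-1)=3p-4$. By (3), every factor of $\cG$ is therefore a twist of $\cO$ or of $\cC$. These have no $H^3$, since $\cC$ is built from $S$ and two line bundles. So $H^3(\cG'(-3))=0$, and $H^4(\cC(-4))=k$ embeds in $H^4(\cG(-3))$. The latter is a summand of $H^4(X(m-3p,p-1))$, which is dual to $H^1(X(3-m,p-1))=0$. This is a contradiction.
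\end{proof}

We now introduce five \emph{contexts} $c\in\{1,2,S,3,+\}$, each with a map $\theta_c:\Phi y_c\to x_c$. For the first four, $\theta_c$ is the identity. For the last,
\[
y_+=y_S\oplus y_3,\qquad x_+=x_S,\qquad\theta_+=(1,\iota).
\]
Put $\eta_c=F_*\theta_c\circ\eta:\Phi F_*y_c\to F_*x_c$. A summand of $F_Ly_c$ is \emph{killed} if $\eta_c$ vanishes on its image under $\Phi$. Every summand $y_0$ is killed.

\begin{lem}
In a suitable equivariant decomposition of $F_Ly_c$, the killed summands other than $y_0$ are the following.
\begin{itemize}
\item[] $c=3$: none.
\item[] $c=2$: $y_1$ for $A_2$, and $y_2$ for $B_1$.
\item[] $c=S$: $y_1$ for $A_1$.
\item[] $c=1$: everything of level 1, $y_1$ for $A_3$, and $y_2$ for $B_2$.
\item[] $c=+$: $y_1$ for $A_1$, and one of the two summands $y_1$ for $A_2$.
\end{itemize}
On the sum of the remaining summands $\eta_c$ is injective, with three exceptions. For $(c,L)=(2,A_2)$ and $(1,A_3)$, this sum is $y_S\oplus y_3$, and the map is $\lambda\circ\theta_+$. For $(1,A_1)$, it is $y_S$, and the map is $\lambda\circ\varepsilon$. In each exception $\lambda$ is split injective.
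\end{lem}

\begin{proof}
All maps are equivariant, so their components are multiples of identities, $\iota$ and $\varepsilon$. We read sources and targets from Lemma 5.

For $c=3$ and $c=2$, Lemma 8 bounds the $\alpha_2$-weights of the kernel by $2p-4$. By (3), the kernel has no factor involving $B_3$ or $B_5$, and no factor $A_2\otimes\cC(-2)$ or $A_4\otimes\cC(-2)$. In particular each $\Phi y_S$ maps isomorphically to the $x_S$ in its target, since otherwise $\ker\varepsilon$ would lie in the kernel.

\emph{The case $c=3$.} Only $A_2$ remains, with source $x_1\oplus x_3$. Lemma 9, applied to the image of $\eta_3$, shows that $x_1$ survives. Lemma 10 shows that $x_3$ survives. So $\eta_3$ is injective.

\emph{The case $c=2$.} For $B_1$ there is no map $x_2\to x_3$. For $A_2$ there is no map from $x_1$ to the target, and by Lemma 10 the summand $x_3$ maps to $x_S$ by a nonzero multiple of $\iota$.

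For $A_4$ we have a triangular endomorphism of $x_1\oplus x_S\oplus x_3$. Its kernel and cokernel have the same factors, taken from $x_1$ and $x_3$. By Lemma 8 they are also dual to each other. As $x_1^D=x_4$ and $x_3^D=x_2$, both are zero. We record that
\begin{equation}
\ker\eta_2\ \text{ has the factors }\ A_2\otimes x_1,\quad B_1\otimes x_2,\quad A_2\otimes x_3 .
\end{equation}

\emph{The case $c=S$.} The kernel of $V\otimes y_3\to y_S$ has level 4. The kernel $\cP(-3)$ of $V\otimes x_3\to x_S$ has factors of levels 3 and 4. So in level 1 the map $\eta_S$ is a summand of $V\otimes\eta_3$, and is injective.

In level 3 the kernel is $J=K(p-3,1)$. By Lemma 8, $J$ is also dual to the cokernel of $\eta_{3,-1}$. Hence $J$ embeds both in $\Phi F_*W'$ and in $F_*x_4$. Its $\alpha_2$-weights are at most $2p-5$, so no factor involves a $B_i$ or $\cC(-2)$.

The only nonzero invariant subbundle of $x_S$ without the factor $\cC(-2)$ is $x_3$. Comparing the columns $W'$ and $x_4$ therefore leaves only $A_1\otimes x_1$, $A_1\otimes x_3$ and $A_3\otimes x_3$ as possible factors. Lemma 9 removes the last two. The first is indeed in the kernel, since $F_{A_1}x_S=x_S$.

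\emph{The case $c=1$.} The target has level 3, and the cokernel is $J^D=A_1\otimes x_4$. The assertions now follow from the columns $W$ and $x_1$, together with Lemma 10 for $A_3$.

\emph{The case $c=+$.} In level 3 this is the case $c=S$. In level 1 both $\eta_S$ and $F_*\iota\circ\eta_3$ are injective, so the kernel is isomorphic to the intersection $N$ of their images.

The level 1 part of $F_*x_S$ is an extension of $F_*x_2$ by $F_*x_3$. So the level 1 image of $\eta_S$ meets $F_*x_3$ in a copy of $\ker\eta_2$. The image of $\eta_3$ does not involve $B_1$. By (4) and Lemma 9, $N=A_2\otimes x_1$. Thus exactly one linear combination of the two summands $y_1$ for $A_2$ is killed.
\end{proof}

3.4. \textbf{Counting the words:}\\

Lemma 11 provides digits $\lambda:x_{c'}\to F_*x_c$, which we call \emph{steps} from $c$ to $c'$. An ordinary surviving summand $y_j$ gives a step to $j$. An exceptional pair $y_S\oplus y_3$ gives one step to $+$. The exceptional $y_S$ gives a step to $2$. Each step coming from $F_L$ occurs $\dim L$ times.

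Let $R^+$ be the matrix counting steps, with the contexts in the order $1,2,S,3,+$. By Lemmas 5 and 11, its first four rows are
\[
\begin{array}{ccccc}
a_5& a_1+b_4& 0& a_5+b_2& a_3\\
a_4& b_3+b_5& a_4& a_4+b_3& a_2\\
a& b& a+a_5& a+a_1+b_3+b_4& 0\\
a_2& b_3& a_4& a_2+b_5& 0
\end{array}
\]
and its last row is the third row plus $(0,\,b_3,\,a_4,\,a_2+b_5,\,0)$. Subtracting the third row from the fifth, and adding the fifth column to the third, conjugates $R^+$ to $R$. So there are $\tr\,R^t$ closed paths of $t$ steps. Each of them defines a word on $X$.

We put the steps in a normal form. Fix $c$ and $L$ for which the injectivity in Lemma 11 holds. The source never contains both $y_2$ and $y_S$. The matrices of the components $x_j\to x_j$ for $j=1,2,S$ are injective; for $j=S$ this is because $\ker\varepsilon\neq0$.

After a linear change among the summands $y_3$, the components $x_3\to x_3$ are independent on some of them and zero on the others. A step of the second kind has the form $\sigma\circ\iota$ with $\sigma:x_S\to F_Lx_c$, and we call it \emph{bent}. By injectivity, the classes of these $\sigma$ and of the steps to $S$ are independent. Therefore:
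\begin{quote}
$(*)$ If each bent step is replaced by its $\sigma$, then the steps leaving a fixed context have independent classes.
\end{quote}

\begin{lem}
The space $C\otimes k$ is spanned by 1 and the words of closed paths.
\end{lem}

\begin{proof}
Apply Lemma 7 with the decompositions of Lemma 11. In level 1 use the same decomposition for $F_Ly_S=F_Ly_2$.

Suppose $\varphi_i$ is the exceptional $y_S$, so that $\varphi_i^\flat=\lambda\varepsilon$. Slide $\varepsilon$ into the next digit. This replaces $\varphi_{i+1}$, a summand of $F_*y_S$, by its image in $F_*y_2$. That image is zero or a summand, and every summand of $F_*y_2$ arises in this way. Do this at all such positions.

Now suppose $\varphi_i$ is one half of an exceptional pair, and slide $\theta_+$ into the next digit. The two halves, with all choices of $\varphi_{i+1}$, run through the summands of $F_*y_S\oplus F_*y_3=F_*y_+$. By linearity we may use the chosen decomposition of $F_*y_+$ instead. It has no exceptional summand, so the process stops.

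Words containing a killed summand vanish. The remaining ones are exactly the words of closed paths.
\end{proof}

\begin{lem}
The words of closed paths are independent modulo constants.
\end{lem}

\begin{proof}
In each word, slide the $\iota$ of every bent step into the next digit. Call the context following a bent step $3'$. It has the state $x_S$, and its digits are those of the context 3 composed with $F_*\iota$. As $F_*\iota$ is split injective, $(*)$ holds for $3'$ too. By Lemma 6 it suffices to fix the sequence of states, and to show that the tensor products of the classes are independent.

Suppose some state in the sequence is not $x_S$. Then the context at that position is determined by the state. Start reading there. By $(*)$ the possible first digits have independent classes, and each of them determines the next context. Induction along the word gives independence.

Suppose instead that every state is $x_S$. The context $+$ can only follow 1 or 2, so every context is $S$ or $3'$. We claim that the digits $\sigma_i:x_S\to F_*x_S$ of these two contexts, taken together, have independent classes. The claim implies that distinct paths give distinct members of a tensor product basis.

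To prove it we may fix $L$. A relation among the classes would make some $\sum\gamma_i\sigma_i$ factor through $\varepsilon$, and then $\sum\gamma_i\sigma_i\iota=0$. Each $\sigma_i$ comes from its own summand $y_S$ or $y_3$ of $F_Ly_S\oplus F_Ly_3$. Map $x_3$ into $\Phi F_Ly_+$ by $\gamma_i\iota$ on summands of the first kind, and by $\gamma_i$ on those of the second. The image lies in the kernel of $\eta_+$. By Lemma 11 that kernel has no factor $x_3$, so all $\gamma_i$ are zero.
\end{proof}

Lemmas 12 and 13 give $\dim C=1+\tr\,R^t$, which proves Theorem 1.

\vspace{1cm}

\textsc{References:}\\

[1] P. Achinger, \emph{Frobenius push-forwards on quadrics}, Comm. Algebra, vol. 40, 2012.

[2] O. Arslan, \emph{The dimensions of LU(3,q) codes}, arXiv:0802.0015.

[3] O. Arslan, P. Sin, \emph{Some simple modules for classical groups and $p$-ranks of orthogonal and Hermitian geometries}, arXiv:0908.3035.

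[4] M. Bardoe, P. Sin, \emph{The permutation modules for $GL(n+1,\mathbb{F}_q)$ acting on $\mathbb{P}^n(\mathbb{F}_q)$ and $\mathbb{F}_q^{n+1}$}, J. London Math. Soc., vol. 61, 2000.

[5] C.P. Bendel, D.K. Nakano, C. Pillen, P. Sobaje, \emph{On Donkin's tilting module conjecture I: lowering the prime}, Represent. Theory, vol. 26, 2022; and \emph{III: new generic lower bounds}, J. Algebra, 2024.

[6] D. de Caen, G.E. Moorhouse, \emph{The $p$-rank of the $Sp(4,p)$ generalized quadrangle}, preprint, 1998.

[7] D.B. Chandler, P. Sin, Q. Xiang, \emph{The permutation action of finite symplectic groups of odd characteristic on their standard modules}, J. Algebra, vol. 318, 2007; and \emph{Incidence modules for symplectic spaces in characteristic two}, arXiv:0801.4392.

[8] J.C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

[9] M. Kaneda, \emph{On the Frobenius direct image of the structure sheaf of a homogeneous projective variety}, J. Algebra, 2018.

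[10] M.M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math., vol. 92, 1988.

[11] H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math., vol. 88, 1987.

[12] A. Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Math., vol. 70, 2006.

[13] A. Langer, \emph{D-affinity and Frobenius morphism on quadrics}, Int. Math. Res. Not., 2008.

[14] G. Ottaviani, \emph{On Cayley bundles on the five-dimensional quadric}, Boll. Un. Mat. Ital., 1990.

[15] A. Samokhin, W. van der Kallen, \emph{Highest weight category structures on rep(B) and full exceptional collections on generalized flag varieties over $\mathbb{Z}$}, preprint, 2024.

[16] N.S.N. Sastry, P. Sin, \emph{The code of a regular generalized quadrangle of even order}, Proc. Symposia in Pure Mathematics, vol. 63, 1998, pp. 485--496.

[17] P. Sin, \emph{Smith normal forms of incidence matrices}, arXiv:1401.8210.

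[18] K.J.C. Smith, \emph{On the $p$-rank of the incidence matrix of points and hyperplanes in a finite projective geometry}, J. Combin. Theory, vol. 7, 1969.

[19] H. Van Maldeghem, \emph{Generalized Polygons}, Birkh\"auser, 1998.

\end{document}
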